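\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\CB}{\mathcal{C}_B}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Zed}{\mathcal{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Sh}{\mathrm{Sh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
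\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Norm endomorphisms and the Shimura lift\\ of special cycles on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sankaran proved that, on the integral model of a Shimura curve, the generating series of unitary special divisors is the formal Shimura lift of the generating series of orthogonal special divisors. We give a short proof of this identity, vertical components included. It rests on one formula for the norm endomorphism of an elliptic curve in an abelian surface with quaternionic multiplication, and needs neither uniformizations nor local equations of the cycles. We also correct a factor of $2$ in the indexing of the unitary cycles.

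\medskip\noindent Mathematics Subject Classification: 14G35, 11G18, 11F30.
\end{abstract}

\tableofcontents

\section{Introduction}

The integral model of a Shimura curve carries two natural families of divisors. The \emph{orthogonal} divisors parametrize abelian surfaces with an extra endomorphism; Kudla, Rapoport and Yang \cite{KRY} showed that their generating series is modular of weight $3/2$. The \emph{unitary} divisors, modelled on those of Kudla and Rapoport \cite{KR2}, parametrize abelian surfaces that receive a map from a CM elliptic curve. Sankaran \cite{San1} discovered that the second family is the Shimura lift of the first. The purpose of this paper is to give a simpler proof of his theorem.

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$, let $\OB$ be a maximal order, and let $\CB$ be the moduli stack over $\Z$ of abelian surfaces $A$ with an action of $\OB$. The orthogonal cycle $\Zed^o(n)$ classifies $\OB$-linear endomorphisms of $A$ with square $-n$. Let $k=\Q(\sqrt\Delta)$ be an imaginary quadratic field with class number $h(k)$, and put $\CC=\CB\times\Spec(o_k)$. For an embedding $\phi\colon o_k\to\OB$, the unitary cycle $\Zed(m,\phi)$ on $\CC$ classifies $o_k$-linear maps $y\colon E\to A$ of norm $m$, where $E$ is an elliptic curve with an action of $o_k$. The precise definitions are in \S\ref{sec:defs}. The two generating series are
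\begin{align*}
\Phi^o(\tau)&=-K+\sum_{n>0}\Zed^o(n)\,q^n,\\
\Phi^u(\tau)&=\gamma K_{/o_k}+\frac1{2h(k)}\sum_{m>0}\ \sum_{[\phi]}\Big[\Zed(m,\phi)+\Zed\Big(\frac m{\gcd(m,D)},\phi\Big)\Big]q^m .
\end{align*}
Here $q=e^{2\pi i\tau}$, the divisor $K$ represents the relative dualizing sheaf of $\CB$, the rational number $\gamma$ is given in \eqref{eq:gamma}, and $[\phi]$ runs over the $\OB^\times$-conjugacy classes of embeddings. We write $\Sh$ for the formal Shimura lift of weight $3/2$, level $4D$, trivial character and parameter $|\Delta|$, cf.\ \S\ref{sec:lift}.

\begin{mainthm}[{\cite[Theorem 4.10]{San1}}; see Theorem \ref{thm:main}]
Let $\Delta<0$ be even and squarefree, and suppose that all primes dividing $D$ are inert in $k$. Then
\[ \Sh(\Phi^o_{/o_k})(\tau)=\Phi^u(\tau)\qquad\text{in }\Div(\CC)\llbracket q\rrbracket\otimes\Q . \]
\end{mainthm}

One point of normalization should be stated at once. Our norm of $y$ is the one used in the computations of \cite{San1}, which is half of the one in the definition printed there. With the printed definition, the left hand side has to be evaluated at $2\tau$. See Remark \ref{rem:two}.

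The original proof passes through the Drinfeld upper half-plane at each $p\mid D$. It finds equations for the local unitary cycles on every chart, expresses their multiplicities in terms of the Bruhat--Tits tree, and matches the result with the description of the orthogonal cycles in \cite{KR1}. It then compares the $p$-adic uniformizations of the global cycles by an adelic count, and reaches the generic fibre by Grothendieck's existence theorem. The sequel \cite{San2} takes the result as an input, and we know of no other proof.

Here is an outline of our argument. We compare coefficients along one prime divisor of $\CC$ at a time, so only one abelian surface $A$ is involved, namely the one at its geometric generic point. Put $I=\phi(\sqrt\Delta)$ and choose $\theta\in\OB$ with $\theta^2=-D$. If $y\colon E\to A$ has norm $|\Delta|n$, and $y^\dagger\colon A\to E$ is its adjoint for the principal polarizations, then for a suitable sign of $\theta$
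\begin{equation}\label{eq:intro}
y\,y^\dagger\,\theta=-n\,(I+J),
\end{equation}
where $J$ commutes with $B$ and $J^2=\Delta$. The maps $y$ that give the same $J$ all factor through one elliptic curve $y_0\colon E_0\hookrightarrow A$. We use \eqref{eq:intro} twice.
\begin{compactenum}[(i)]
\item The norm endomorphism $y_0y_0^\dagger$ is not divisible by any prime. This determines the norm of $y_0$ (Proposition \ref{prop:degree}), and reduces counting the maps $y$ to counting ideals of $o_k$.
\item In characteristic $p\mid D$, the obstruction to lifting $y_0y_0^\dagger$ is an alternating $2\times2$ matrix whose entry is the obstruction to lifting $y_0$. Hence $y_0$ lifts exactly as far as the smallest integral multiple of $J$ does (Proposition \ref{prop:mult}). This matches the vertical multiplicities, and we never have to evaluate them.
\end{compactenum}

Several ingredients come from earlier work. Attaching an endomorphism to $y$, sorting by conductor and by a divisor of $D$, and the concluding divisor sum are all taken from \cite[\S4.2]{San1}. Propositions \ref{prop:degree} and \ref{prop:mult} replace Proposition 4.4 and Theorem 3.17 of that paper, none of whose results is assumed here. The primitivity of norm endomorphisms is classical; see \cite[\S5.3]{BL}, and \cite{Kani,Auf} for the version in the N\'eron--Severi group. The action of a CM order on the kernel of $\theta$ is a familiar invariant, cf.\ \cite{Rib,Phi}. Testing special cycles on truncated Witt vectors by Grothendieck--Messing theory is also a known technique, cf.\ \cite{Ter,San1}. What we add is the use of \eqref{eq:intro} to obtain both the count and the multiplicities.

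\subsection*{Notation}
\begin{compactitem}
\item $b\mapsto\bar b$ is the main involution of $B$. We fix $\theta\in\OB$ with $\theta^2=-D$. The ideal $\theta\OB$ is two-sided, with quotient $\prod_{\ell\mid D}\F_{\ell^2}$.
\item The hypotheses of the Main Theorem hold throughout. With $\delta=\sqrt\Delta$ we have $o_k=\Z[\delta]$, and $D$ is prime to $2\Delta$.
\item $\Opt$ is the set of embeddings $\phi\colon o_k\to\OB$. Since $o_k$ is maximal, each satisfies $\phi(k)\cap\OB=\phi(o_k)$.
\item $\chi$ is the character modulo $4D|\Delta|$ induced by the quadratic character of $k$. In particular $\chi(a)=0$ if $\gcd(a,D)>1$.
\item For $t\in\Q_{>0}$, the number of ideals of $o_k$ of norm $t$ is $\rho(t)$. It is $0$ if $t\notin\Z$.
\item An element of $\End(A)$ is \emph{primitive} if it lies in $\ell\End(A)$ for no prime $\ell$.
\end{compactitem}

\section{Shimura curves and their special cycles}\label{sec:defs}

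This section contains the definitions, together with the general facts about them that we quote.

\begin{definition}
For a scheme $S$, the category $\CB(S)$ consists of abelian surfaces $A/S$ with an action $\OB\to\End(A)$ such that each $b\in\OB$ has characteristic polynomial $T^2-\Trd(b)T+\Nrd(b)$ on $\Lie(A)$. We regard $\OB$ as a subring of $\End(A)$.
\end{definition}

\begin{definition}
For $n>0$, the stack $\Zed^o(n)^\sharp$ classifies pairs $(A,\xi)$, where $A$ is a point of $\CB$ and $\xi$ is an $\OB$-linear endomorphism of $A$ with $\xi^2=-n$. (Such a $\xi$ automatically has trace zero.)
\end{definition}

\begin{proposition}\label{prop:quoted}
\emph{(i)} $\CB$ is a regular Deligne--Mumford stack, proper and flat of relative dimension one over $\Z$. It is smooth over $\Z[1/D]$, and all its fibres are reduced.

\emph{(ii)} The map $\Zed^o(n)^\sharp\to\CB$ is finite and unramified. Its image contains no component of a fibre of characteristic $p\nmid D$. \qed
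\end{proposition}

See \cite[Proposition 3.1.1, \S3.4 and Proposition 3.4.5]{KRY}. At $p\mid D$ the reduction is semistable; this is due to Drinfeld \cite{BC}, and can be read off from the local model \cite[Ch.~3]{RZ}. Since $k$ is unramified at the primes dividing $D$, the stack $\CC$ is regular, with reduced fibres at those primes.

Every $A\in\CB(S)$ has a unique principal polarization $\lambda_A^0$ whose Rosati involution restricts to $b^\dagger=\theta^{-1}\bar b\,\theta$ on $B$, cf.\ \cite[\S3.1]{How}. Whenever an embedding $\phi\in\Opt$ is under discussion, we put
\[ I=\phi(\delta). \]
The element $\theta I$ is fixed by the positive involution $\dagger$ and has reduced norm $D|\Delta|>0$, so its two eigenvalues are real and of the same sign. We choose the sign of $\theta$, depending on $\phi$, so that they are positive; this does not affect $\lambda_A^0$. Then $\lambda_{A,\phi}=\lambda_A^0\circ\theta I$ is a polarization \cite[\S21]{Mum}. Its Rosati involution restricts to $b^*=I^{-1}\bar b\,I$ on $B$.

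Let $\mathcal E^+$ (resp.\ $\mathcal E^-$) be the stack over $o_k$ of elliptic curves $E$ with an action of $o_k$ that induces the structure map (resp.\ its conjugate) on $\Lie(E)$, and let $\mathcal E=\mathcal E^+\amalg\mathcal E^-$. Such an $E$ has a unique principal polarization $\lambda_E$, whose Rosati involution induces conjugation on $o_k$. A homomorphism $y\colon E\to A$ is \emph{special} if $y\delta=Iy$. For such $y$ we set
\[ y^\dagger=\lambda_E^{-1}y^\vee\lambda_A^0,\qquad y^*=\lambda_E^{-1}y^\vee\lambda_{A,\phi}=y^\dagger\theta I . \]
Over a connected base $y^*y$ is an integer, and it is positive if $y\neq0$.

\begin{definition}\label{def:unitary}
For $m>0$ and $\phi\in\Opt$, the stack $\Zed(m,\phi)$ over $o_k$ classifies triples $(E,A,y)$, where $E$ is a point of $\mathcal E$, $A$ is a point of $\CC$, and $y\colon E\to A$ is special with $\frac12y^*y=m$.
\end{definition}

The map $\Zed(m,\phi)\to\CC$ is finite and unramified, for the usual reasons \cite[\S2]{KR2}: homomorphisms of abelian schemes are rigid, they extend over discrete valuation rings, and $y^*y$ is positive definite.

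\begin{remark}\label{rem:two}
In \cite[Definition 2.5]{San1} the condition is printed as $y^*y=m$. We shall see in Corollary \ref{cor:integral} that $y^*y$ is always divisible by $2|\Delta|$. The printed condition would therefore make the coefficient of $q^{|\Delta|}$ in $\Phi^u$ vanish. The same coefficient of $\Sh(\Phi^o)$ is $\Zed^o(|\Delta|)$, which is non-zero because $o_k$ embeds in $\OB$.

The computations of \cite{San1} are in effect made with $\frac12y^*y$. In \S3.4 and Lemma 4.2 there, the Weil pairing of $E$ is identified with the form $\tr(a\bar b/\delta)$ on $o_k$, which is twice the unimodular form $\tr(a\bar b/2\delta)$. The resulting quadratic form $\Delta\cdot\Nrd$ is also the one used in \cite[\S3.2]{San2}. A reader who keeps the printed definition should read the Main Theorem as $\Sh(\Phi^o_{/o_k})(2\tau)=\Phi^u(\tau)$. Since $D$ is odd, the two statements are equivalent. $\diamond$
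\end{remark}

We now recall how a finite unramified map $\Zed\to\CC$ defines a divisor. Let $x\in\CC(\Omega)$ be a geometric generic point of a prime divisor $\Gamma$, where $\Omega$ is an algebraic closure of the residue field. The \'etale local ring at $x$ is a discrete valuation ring. Embed it in a complete discrete valuation ring $(\mathcal O,\mathfrak m)$ with the same uniformizer and with residue field $\Omega$ \cite[Theorem 29.1]{Mat}. Then
\[ \Zed\times_\CC\Spec\mathcal O=\coprod_{z}\Spec\big(\mathcal O/\mathfrak m^{\mu(z)}\big), \]
where $z$ runs over the finite fibre of $\Zed$ above $x$, and
\begin{equation}\label{eq:coeff}
\text{the coefficient of $\Gamma$ in the divisor of $\Zed$ is }\ \sum_z\mu(z).
\end{equation}
For our cycles, $z$ is an endomorphism $\xi$ or an isomorphism class of pairs $(E,y)$, and we write $\mu(\xi)$ or $\mu(y)$. If $\mathcal A$ is the universal abelian surface over $\mathcal O$, this number is the largest $r$ such that $\xi$, or $(E,y)$, lifts to $\mathcal A\otimes\mathcal O/\mathfrak m^r$. It is finite by Corollary \ref{cor:generic} below.

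We denote the resulting divisors by $\Zed^o(n)_{/o_k}$ and $\Zed(m,\phi)$. In \cite{KRY,San1} the stack $\Zed^o(n)^\sharp$ is first replaced by its Cohen--Macaulayfication. That changes it only at closed points, and so has no effect on \eqref{eq:coeff}.

The numbers $\mu$ will be studied with the following form of Grothendieck--Messing theory. In characteristic $p$ we write $W=W(\Omega)$, and $M(X)$ for the covariant Dieudonn\'e module of an abelian variety $X/\Omega$. Thus $M(X)/pM(X)=H_1^{dR}(X)$ and $M(X)/VM(X)=\Lie(X)$.

\begin{theorem}[{\cite[Ch.~V]{Mes}, \cite[\S2.1.6]{Lan}}]\label{thm:GM}
Let $X$ be an abelian variety over an algebraically closed field $\Omega$. Let either $R=\Omega[\epsilon]/(\epsilon^2)$ and $H=H_1^{dR}(X)\otimes R$, or, if $\Omega$ has characteristic $p>2$, let $R=W/p^r$ and $H=M(X)\otimes R$. The de Rham homology of every lift of $X$ to $R$ is canonically $H$. Taking the Hodge filtration, i.e.\ the kernel of the projection to the Lie algebra, is a bijection from lifts of $X$ to direct summands of $H$ that lift the Hodge filtration of $X$. A homomorphism extends to given lifts if and only if it respects these summands. \qed
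\end{theorem}

\begin{remark}
Although we do not need it, no components of $\Zed(m,\phi)$ are lost in passing to its divisor. Indeed, $\mathcal E$ is \'etale over $o_k$ by the theory of canonical lifts. The obstruction to lifting $y$ across a square-zero thickening is an $o_k$-linear map from the Hodge line of $E$ to $\Lie(A)$. Since $I$ is nowhere scalar on $\Lie(A)$, such maps form a line bundle. By Nakayama's lemma, $\Zed(m,\phi)$ is locally cut out by one equation. $\diamond$
\end{remark}

\section{Special cycles at a geometric point}

Let $x\in\CC(\Omega)$ be a geometric point, with abelian surface $A$. Put
\[ \JJ(x)=\{J\in\End(A)\otimes\Q\ :\ J\text{ commutes with }B,\ J^2=\Delta\}. \]
The \emph{conductor} $c=c(J)$ of $J\in\JJ(x)$ is the positive rational number for which $cJ$ is a primitive element of $\End(A)$. It is an integer, because $c^2\Delta\in\Z$ and $\Delta$ is squarefree. The points of $\Zed^o(|\Delta|n^2)^\sharp$ above $x$ are then the endomorphisms
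\begin{equation}\label{eq:orthfibre}
nJ\qquad\text{with }J\in\JJ(x),\quad c(J)\mid n .
\end{equation}
We shall sort the points of the unitary cycles by the same set $\JJ(x)$.

\subsection{The norm endomorphism}

Fix $\phi\in\Opt$, and choose $\vartheta\in B^\times$ with $\vartheta I=-I\vartheta$. Then $I$ and $\vartheta$ generate $B$, and we have $\bar\vartheta=-\vartheta$, $\vartheta^*=\vartheta$ and $I^*=-I$. For a special homomorphism $y$ put
\[ d(y)=\frac{y^*y}{2|\Delta|}, \]
so that $\Zed(m,\phi)$ is defined by the condition $m=|\Delta|\,d(y)$.

\begin{lemma}\label{lem:formula}
Let $y\colon E\to A$ be special and non-zero. There is a unique $J_y\in\JJ(x)$ with $J_y\,y=Iy$, and
\begin{equation}\label{eq:key}
y\,y^\dagger\,\theta=-d(y)\,(I+J_y).
\end{equation}
\end{lemma}

\begin{proof}
The element $e=yy^*/(y^*y)$ of $\End(A)\otimes\Q$ is an idempotent with one-dimensional image, and $ey=y$. Taking adjoints in $Iy=y\delta$ gives $y^*I=\delta y^*$, so $e$ commutes with $I$.

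The element $y^*\vartheta y$ of $\End(E)\otimes\Q$ is fixed by the Rosati involution, so it is a rational number. It also anticommutes with $\delta$, so it is zero. Thus $e\vartheta e=0$. As $\vartheta^2\in\Q$, the idempotents $e$ and $\vartheta e\vartheta^{-1}$ are orthogonal. Both have one-dimensional image, so
\[ e+\vartheta e\vartheta^{-1}=1 . \]
Hence $\vartheta$ anticommutes with $2e-1$. It follows that $J_y=(2e-1)I$ commutes with $I$ and $\vartheta$, has square $\Delta$, and satisfies $J_yy=Iy$. Moreover
\[ yy^\dagger\theta=yy^*I^{-1}=2|\Delta|\,d(y)\,eI^{-1}=-2d(y)\,eI=-d(y)(I+J_y). \]
Finally, suppose that $J\in\JJ(x)$ satisfies $Jy=Iy$. Then $J-J_y$ annihilates $e$ and commutes with $\vartheta$, so it annihilates $e+\vartheta e\vartheta^{-1}=1$.
\end{proof}

\begin{lemma}\label{lem:primitive}
If $J\in\JJ(x)$ has conductor $c$, then $c(I+J)$ is primitive.
\end{lemma}

\begin{proof}
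Suppose that it is divisible by a prime $\ell$. We have $B\cap\End(A)=\OB$, since $\OB$ is maximal. So for every $b\in\OB$, the commutator $[cI,b]=[c(I+J),b]$ lies in $\ell\OB$. That is, $cI$ is central in $\OB/\ell\OB$. This ring is either $M_2(\F_\ell)$, or $\F_{\ell^2}\oplus\F_{\ell^2}\Pi$ with $\Pi^2=0$ and $\Pi a=a^\ell\Pi$. In both cases its centre is $\F_\ell$, so $cI\in\Z+\ell\OB$. Since $\phi(k)\cap\OB=\Z[I]$, this forces $\ell\mid c$. But then $cJ=c(I+J)-cI$ is divisible by $\ell$, a contradiction.
\end{proof}

Together with \eqref{eq:key}, this gives:

\begin{corollary}\label{cor:integral}
The number $d(y)$ is an integer divisible by $c(J_y)$. In particular $\Zed(m,\phi)$ is empty unless $|\Delta|$ divides $m$. \qed
\end{corollary}

Conversely, start from $J\in\JJ(x)$. The idempotent $e=\frac12(1+JI^{-1})$ is conjugate under $\vartheta$ to $1-e$, so its image is an elliptic curve $E_0\subset A$. It is stable under $I$, and so carries an action of $o_k$ for which the inclusion $y_0\colon E_0\to A$ is special. For a non-zero special $y$, the condition $J_y=J$ means that $ey=y$. Therefore the maps $y$ with $J_y=J$ are exactly the composites
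\begin{equation}\label{eq:factor}
y=y_0\circ g,\qquad g\colon E\to E_0\ \text{ an $o_k$-linear isogeny},
\end{equation}
and we have $d(y)=d(y_0)\deg g$.

\begin{proposition}\label{prop:degree}
Let $c=c(J)$, and let $\nu=\nu(J,\phi)$ be the least positive integer such that $\nu\, c(I+J)$ kills the group scheme $A[\theta]$. Then $\nu$ divides $D$, and
\[ d(y_0)=c\,\nu . \]
\end{proposition}

\begin{proof}
The first claim holds because $D$ kills $A[\theta]$. For any prime $\ell$, the map $y_0\colon E_0[\ell]\to A[\ell]$ is a closed immersion. By Cartier duality, $y_0^\dagger\colon A[\ell]\to E_0[\ell]$ is an epimorphism. So $y_0y_0^\dagger$ does not kill $A[\ell]$, and $y_0y_0^\dagger$ is primitive.

For an integer $a$, the endomorphism $ac(I+J)$ kills $A[\theta]$ if and only if
\[ ac(I+J)\,\theta^{-1}=-\frac{ac}{d(y_0)}\,y_0y_0^\dagger \]
lies in $\End(A)$. By primitivity, this happens exactly when the integer $d(y_0)/c$ divides $a$.
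\end{proof}

\subsection{Generic points of prime divisors}

\begin{lemma}\label{lem:rigid}
The stack $\Zed^o(|\Delta|n^2)^\sharp$ is unramified over $\Z[1/2n\Delta]$.
\end{lemma}

\begin{proof}
Let $(A,nJ)$ be a point over an algebraically closed field $\Omega$ in which $2n\Delta\ne0$. Choose any $\phi\in\Opt$, and a square root $\delta\in\Omega$ of $\Delta$. The quasi-endomorphisms $I$ and $J$ of $A$ have trace zero, because $T^2-\Delta$ is irreducible over $\Q$. So does $IJ$, which is conjugate to $-IJ$ under $\vartheta$. Hence each of the four projectors $\frac14(1\pm I/\delta)(1\pm J/\delta)$ on $H_1^{dR}(A)$ has trace $1$. The four joint eigenspaces of $I$ and $J$ are thus non-zero, and so they are lines.

The Hodge filtration of a first-order deformation of $(A,nJ)$ is a direct summand stable under the four projectors. It is therefore spanned by two of these lines, and the deformation is trivial by Theorem \ref{thm:GM}.
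\end{proof}

\emph{From now on, $x$ is a geometric generic point of a prime divisor of $\CC$.}

\begin{corollary}\label{cor:generic}
Let $J\in\JJ(x)$ have conductor $c$. Let $n$ be a positive multiple of $c$, and let $y$ be special with $J_y=J$. Then $\mu(nJ)$ and $\mu(y)$ are finite. Moreover:
\begin{compactenum}[(i)]
\item if $\Omega$ has characteristic $0$, then $\mu(nJ)=\mu(y)=1$;
\item if $\Omega$ has characteristic $p$, then $p\mid D$ and $p\mid c$.
\end{compactenum}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rigid}, the generic fibre of $\Zed^o(|\Delta|n^2)^\sharp$ is reduced of dimension zero. So $\mu(nJ)$ is finite, and equals $1$ in characteristic $0$. By \eqref{eq:key}, the endomorphism $d(y)J=-yy^\dagger\theta-d(y)I$ lifts wherever $(E,y)$ does. Thus $1\le\mu(y)\le\mu(d(y)J)$, which gives the claims about $y$.

In case (ii), the image of $\Zed^o(|\Delta|c^2)^\sharp$ contains a component of the fibre at $p$. Proposition \ref{prop:quoted}(ii) gives $p\mid D$, and Lemma \ref{lem:rigid} gives $p\mid 2c\Delta$. Hence $p\mid c$.
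\end{proof}

We may therefore assume that $\Omega$ has characteristic $0$ or $p\mid D$. We put $D_x=D$ in the first case and $D_x=D/p$ in the second. In both cases $\delta\ne-\delta$ in $\Omega$, so an elliptic curve over $\Omega$ with an action of $o_k$ belongs to exactly one of $\mathcal E^+$ and $\mathcal E^-$.

\begin{lemma}\label{lem:nu}
Let $J\in\JJ(x)$. Then $c=c(J)$ is prime to $D_x$, and $\nu(J,\phi)$ divides $D_x$ for all $\phi$. Each positive divisor of $D_x$ equals $\nu(J,\phi)$ for exactly $h(k)$ classes $[\phi]$ in characteristic $0$, and for exactly $2h(k)$ classes in characteristic $p$.
\end{lemma}

\begin{proof}
Write $\xi=cJ$. A prime $\ell\mid D$ divides $\nu(J,\phi)$ if and only if $cI+\xi$ is non-zero on the $\ell$-part of $A[\theta]$.

Suppose that $\ell\mid D_x$. The Tate module $T_\ell A$ is free of rank one over $\OB\otimes\Z_\ell$, and $J$ acts as right multiplication by a square root of $\Delta$ in the division algebra $B\otimes\Q_\ell$. This square root lies in the maximal order, so $J$ preserves $T_\ell A$ and $\ell\nmid c$. The $\ell$-part of $A[\theta]$ is a line over the factor $\F_{\ell^2}$ of $\OB/\theta\OB$. On it $\xi$ acts by a scalar $s_\ell$ with $s_\ell^2=c^2\Delta\neq0$, and $cI$ acts by $\pm s_\ell$. The two signs correspond to the two homomorphisms $o_k\to\F_{\ell^2}$ that $\phi$ can induce. As $\ell$ is odd, it divides $\nu(J,\phi)$ for exactly one of them.

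Next let $\ell=p$ be the characteristic. Then $p\mid c$, so $cI$ kills the $p$-part of $A[\theta]$. We claim that $\xi$ does too, i.e.\ that $\xi M\subset\theta M$, where $M=M(A)$. Since $\theta^2M=pM$, the space $M/\theta M$ has dimension two. Let $\la\,,\ra$ be the perfect alternating pairing on $M$ given by $\lambda^0_A$. Then $\la\theta m,m'\ra \bmod p$ is a non-degenerate form on $M/\theta M$. The operator $I$ is skew-adjoint for it, because $\theta^\dagger=-\theta$ and $(\theta I)^\dagger=\theta I$. So $I$ has the two distinct eigenvalues $\pm\delta$ on $M/\theta M$. Now $\xi$ commutes with $I$ and has square $c^2\Delta=0$ on this space, so it acts as zero. Thus $p\nmid\nu(J,\phi)$.

It remains to see that each homomorphism $o_k\to\OB/\theta\OB$ is induced by exactly $h(k)$ classes $[\phi]$. There are $2^\omega$ such homomorphisms, where $\omega$ is the number of primes dividing $D$. By Eichler's theorems \cite[Ch.~III, \S5]{Vig}, there are $2^\omega h(k)$ classes in all, and the two-sided prime ideal of $\OB$ above each $\ell\mid D$ is principal. Conjugation by a generator permutes the classes. It acts by Frobenius on the factor $\F_{\ell^2}$ and trivially on the other factors. So all $2^\omega$ homomorphisms occur equally often.
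\end{proof}

\begin{lemma}\label{lem:isog}
Let $E_0\in\mathcal E(\Omega)$, and consider isomorphism classes of pairs $(E,g)$ with $E\in\mathcal E(\Omega)$ and $g\colon E\to E_0$ an $o_k$-linear isogeny. In characteristic $0$, there are $\rho(t)$ classes of degree $t$. In characteristic $p\mid D$, there are $\rho(t)$ classes of degree $p^st$, for every $s\ge0$ and every $t$ prime to $p$.
\end{lemma}

\begin{proof}
Taking the kernel of the dual isogeny, we have to count $o_k$-stable subgroup schemes of $E_0$ of given order. If $\ell$ is not the characteristic, then $E_0[\ell^\infty]\simeq o_k\otimes\Q_\ell/\Z_\ell$, whose submodules of order $\ell^i$ correspond to the ideals of norm $\ell^i$. In characteristic $p\mid D$ the curve $E_0$ is supersingular, since $p$ is inert. Its only subgroup scheme of order $p^s$ is the kernel of the $s$-th power of Frobenius, which is $o_k$-stable.
\end{proof}

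\subsection{Multiplicities in fibres of bad reduction}

Suppose that $\Omega$ has characteristic $p\mid D$. Then $p$ is odd. The fibre of $\CC$ at $p$ is reduced, so $p$ is a uniformizer of $\mathcal O$, and $\mathcal O=W$.

\begin{proposition}\label{prop:mult}
Let $J\in\JJ(x)$ have conductor $c$. For $s\ge-1$ put
\[ \mu_s=\begin{cases}\mu(cJ)+s/2,& s\text{ even},\\ (s+1)/2,& s\text{ odd}.\end{cases} \]
\begin{compactenum}[(i)]
\item If $c\mid n$ and $s=\ord_p(n/c)$, then $\mu(nJ)=\mu(cJ)+s=\mu_s+\mu_{s-1}$.
\item If $y$ is special for some $\phi$, with $J_y=J$ and $s=\ord_p(d(y)/c)$, then $\mu(y)=\mu_s$.
\end{compactenum}
\end{proposition}

\begin{proof}
Let $\Fil\subset M=M(A)$ be the Hodge filtration of $\mathcal A/W$, and let $L=M/\Fil=\Lie(\mathcal A)$. By the \emph{order} of a map of free $W$-modules we mean the exponent of the largest power of $p$ dividing it. For $f\in\End(A)$, let $\ob(f)$ be the composite
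\[ \Fil\hookrightarrow M\xrightarrow{\ f\ }M\to L . \]
By Theorem \ref{thm:GM}, $\mu(nJ)$ is the order of $\ob(nJ)=(n/c)\ob(cJ)$. This proves (i).

For $E\in\mathcal E(\Omega)$, the module $M(E)$ is the sum of two eigenlines for $o_k$, whose eigenvalues are distinct modulo $p$. Exactly one of them, say $\Fil_E$, is contained in $VM(E)$. By Theorem \ref{thm:GM}, the curve $E$ with its action has a unique lift to each $W/p^r$, given by $\Fil_E$, and $\mu(y)$ is the order of the map $\Fil_E\to L$ induced by $y$.

\medskip\noindent\textbf{Step 1:} \emph{$\mu(y_0)=\mu(cJ)$, where $y_0\colon E_0\hookrightarrow A$ is as in \eqref{eq:factor}.}

The principal polarizations give perfect alternating pairings on $M(E_0)$ and $M$. Choose an eigenbasis $u,v$ of $M(E_0)$ with $\Fil_{E_0}=Wv$ and $\la u,v\ra=1$. Let $u_L$ and $v_L$ be the images of $y_0u$ and $y_0v$ in $L$. They lie in different eigenspaces of $I$, and these have rank one because $I$ has characteristic polynomial $T^2-\Delta$ on $L$. The vector $u_L$ generates its eigenspace, since $u$ generates $\Lie(E_0)$ and $y_0$ is a closed immersion. Thus $L$ has a basis $u_L,w$ with
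\begin{equation}\label{eq:basis}
v_L=p^{\mu(y_0)}\,w .
\end{equation}

Since $y_0^\dagger$ is adjoint to $y_0$, we have $y_0^\dagger m=\la m,y_0v\ra u-\la m,y_0u\ra v$ for $m\in M$. The polarization $\lambda_A^0$ lifts to $\mathcal A$, so $\Fil$ is isotropic and is perfectly paired with $L$. For $m\in\Fil$ we obtain
\[ \ob(y_0y_0^\dagger)(m)=p^{\mu(y_0)}\big(\la m,w\ra\,u_L-\la m,u_L\ra\,w\big). \]
In other words, $\ob(y_0y_0^\dagger)$ is $p^{\mu(y_0)}$ times an isomorphism. Both $I$ and $\theta$ preserve $\Fil$, so \eqref{eq:key} and Proposition \ref{prop:degree} give
\[ -\nu\,\ob(cJ)=\ob(y_0y_0^\dagger)\circ\theta|_\Fil . \]
Here $\nu=\nu(J,\phi)$ is prime to $p$ by Lemma \ref{lem:nu}. The map $\theta|_\Fil$ is not divisible by $p$, because its square $-D$ is not divisible by $p^2$. Hence $\ob(cJ)$ has order $\mu(y_0)$.

\medskip\noindent\textbf{Step 2:} \emph{the general case.}

Write $y=y_0g$. Since $p\nmid\nu$, we have $\ord_p\deg g=s$. As $E_0$ is supersingular, $V$ is topologically nilpotent on $M(E_0)$ with cokernel of length one. So $V^sM(E_0)$ is the only $V$-stable sublattice of colength $s$. In particular $gM(E)=V^sM(E_0)$ and $V^2M(E_0)=pM(E_0)$. Explicitly,
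\[ V^{2i}M(E_0)=Wp^iu\oplus Wp^iv,\qquad V^{2i+1}M(E_0)=Wp^{i+1}u\oplus Wp^iv . \]
Now $g\Fil_E$ is the eigenline of $V^sM(E_0)$ that is contained in $V^{s+1}M(E_0)$. If $s=2i$ it is spanned by $p^iv$, and \eqref{eq:basis} gives $\mu(y)=\mu(y_0)+i$. If $s=2i+1$ it is spanned by $p^{i+1}u$, and $\mu(y)=i+1$. With Step 1, this proves (ii).
\end{proof}

\section{Proof of the main theorem}

\subsection{The formal Shimura lift}\label{sec:lift}

The formal lift applies to a power series the formulas that give the Fourier coefficients of the classical Shimura lift \cite{Shim,Cip}. We need it only for the parameters $\kappa=3$, $N=D$, $t=|\Delta|$ and the trivial character modulo $4D$, in the notation of \cite[Definition 4.1]{San1}. The twisted character appearing there is then our $\chi$. Put $Q=4D|\Delta|$ and
\begin{equation}\label{eq:gamma}
\gamma=\frac i{2\pi}\sum_{m>0}\frac1m\sum_{b=1}^{Q-1}\chi(b)e^{2\pi imb/Q}=\frac1{2Q}\sum_{b=1}^{Q-1}b\,\chi(b)\ \in\ \Q .
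\end{equation}
The second equality holds because $\chi$ is odd and $\sum_{m>0}\sin(2\pi m\alpha)/m=\pi(\frac12-\alpha)$ for $0<\alpha<1$.

\begin{definition}\label{def:lift}
The formal Shimura lift of a power series $\sum_{n\geq0}f(n)q^n$ with coefficients in an abelian group is
\[ -\gamma f(0)+\sum_{n>0}\Big(\sum_{a\mid n}\chi(a)\,f\big(|\Delta|n^2/a^2\big)\Big)q^{|\Delta|n}. \]
\end{definition}

For a positive integer $t$ put $r(t)=\sum_{a\mid t}\chi(a)$. This depends only on the prime-to-$D$ part of $t$. Since every $\ell\mid D$ is inert, we have $\zeta(s)L(s,\chi)=\zeta_k(s)\prod_{\ell\mid D}(1+\ell^{-s})$. Comparing coefficients gives
\begin{equation}\label{eq:rho}
r(t)=\sum_{\nu\mid D}\rho(t/\nu).
\end{equation}

\subsection{The formula along a prime divisor}

\begin{theorem}\label{thm:coeff}
Let $n>0$ and $n^*=n/\gcd(n,D)$. Then, in $\Div(\CC)$,
\begin{equation}\label{eq:main}
\sum_{[\phi]}\Big[\Zed(|\Delta|n,\phi)+\Zed(|\Delta|n^*,\phi)\Big]=2h(k)\sum_{a\mid n}\chi(a)\,\Zed^o\big(|\Delta|n^2/a^2\big)_{/o_k}.
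\end{equation}
\end{theorem}

\begin{proof}
Let $x$ be a geometric generic point of a prime divisor. We compute the coefficient of this divisor on both sides by \eqref{eq:coeff}. Every point above $x$ of a cycle in \eqref{eq:main} determines an element $J\in\JJ(x)$, by Lemma \ref{lem:formula} on the left and by \eqref{eq:orthfibre} on the right. It is enough to show that each $J$ contributes equally to the two sides.

Fix $J$, with conductor $c$. If $c\nmid n$, both contributions vanish, by Corollary \ref{cor:integral} and \eqref{eq:orthfibre}. So suppose that $c\mid n$. The contribution to the right hand side is
\begin{equation}\label{eq:right}
2h(k)\sum_{a\mid (n/c)}\chi(a)\,\mu\big((n/a)J\big).
\end{equation}
By \eqref{eq:factor} and Proposition \ref{prop:degree}, the points of $\Zed(|\Delta|n,\phi)$ belonging to $J$ correspond to the $o_k$-linear isogenies $E\to E_0$ of degree $n/(c\,\nu(J,\phi))$, and likewise for $n^*$. By Corollary \ref{cor:generic} there are two cases.

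\medskip\noindent\textbf{Case 1:} \emph{characteristic $0$.}
All multiplicities are $1$, so \eqref{eq:right} equals $2h(k)\,r(n/c)$. By Lemmas \ref{lem:nu} and \ref{lem:isog} and \eqref{eq:rho}, the contribution to $\sum_{[\phi]}\Zed(|\Delta|n,\phi)$ is
\[ h(k)\sum_{\nu\mid D}\rho\Big(\frac n{c\nu}\Big)=h(k)\,r(n/c). \]
Since $c$ is prime to $D$, it divides $n^*$. So the terms with $n^*$ contribute $h(k)\,r(n^*/c)=h(k)\,r(n/c)$ as well, and the two sides agree.

\medskip\noindent\textbf{Case 2:} \emph{characteristic $p$, with $p\mid D$ and $p\mid c$.}
Write $n/c=p^st$ with $p\nmid t$. Since $\chi(p)=0$, Proposition \ref{prop:mult}(i) shows that \eqref{eq:right} equals
\[ 2h(k)\,r(t)\,(\mu_s+\mu_{s-1}). \]
By Lemmas \ref{lem:nu} and \ref{lem:isog} and Proposition \ref{prop:mult}(ii), the contribution to $\sum_{[\phi]}\Zed(|\Delta|n,\phi)$ is
\[ 2h(k)\sum_{\nu\mid (D/p)}\rho(t/\nu)\,\mu_s=2h(k)\,r(t)\,\mu_s . \]
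Here we used \eqref{eq:rho}, in which the terms with $p\mid\nu$ vanish.

Since $p\mid n$ and $c$ is prime to $D/p$, we have $n^*/c=p^{s-1}t^*$ with $t^*=t/\gcd(t,D)$, and $r(t^*)=r(t)$. If $s\ge1$, the same calculation shows that the terms with $n^*$ contribute $2h(k)\,r(t)\,\mu_{s-1}$. This is also true if $s=0$, for then $c\nmid n^*$ and $\mu_{-1}=0$. Again the two sides agree.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Delta<0$ be even and squarefree, and suppose that all primes dividing $D$ are inert in $k=\Q(\sqrt\Delta)$. Then $\Sh(\Phi^o_{/o_k})=\Phi^u$ in $\Div(\CC)\llbracket q\rrbracket\otimes\Q$.
\end{theorem}

\begin{proof}
Both constant terms are $\gamma K_{/o_k}$. Let $m>0$. If $|\Delta|$ does not divide $m$, then it does not divide $m/\gcd(m,D)$ either, and the coefficient of $q^m$ vanishes on both sides by Definition \ref{def:lift} and Corollary \ref{cor:integral}. If $m=|\Delta|n$, then $m/\gcd(m,D)=|\Delta|n^*$, and the coefficients of $q^m$ agree by Theorem \ref{thm:coeff}.
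\end{proof}

\begin{remark}
The evenness of $\Delta$ was used only to know that $o_k=\Z[\delta]$ and that $D$ is odd. The proof therefore applies without change when $\Delta\equiv3\pmod4$. $\diamond$
\end{remark}

\end{document}
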